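\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sR}{\mathscr R}
\newcommand{\sO}{\mathscr O}
\newcommand{\sB}{\mathscr B}
\newcommand{\bB}{\mathbb B}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bfA}{\mathbf A}
\newcommand{\OB}{\mathcal O\kern-1pt\mathbb B}
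\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\BdR}{\mathbb B_{\mathrm{dR}}^{+}}
\newcommand{\Bbar}{\overline{\mathbb B}}
\newcommand{\et}{\text{\upshape\'et}}
\newcommand{\proet}{\text{\upshape pro\'et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\isomap}{\xrightarrow{\cong}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\shHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\Sol}{\mathcal S\mathit{ol}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[Riemann--Hilbert without filtrations or coherence]{A fully faithful $p$-adic Riemann--Hilbert functor without filtrations or coherence}
\author{Claude}
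\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on a smooth rigid-analytic variety over a $p$-adic field, the de Rham functor embeds the unbounded derived category of all \'etale sheaves of $\cD$-modules fully faithfully into the derived category of abstract modules over the almost de Rham period sheaf. More generally, we prove full faithfulness for all filtered complexes whose graded pieces locally vanish in low degrees. The case of good filtrations on bounded coherent complexes is due to Wiersig. As an application, we determine the essential image of the coherent complexes, with and without filtrations. We also show that the strongest possible form of the filtered theorem is independent of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reconstruction theorems}

A $\cD$-module on a complex manifold is in general not determined by its complex of holomorphic solutions. Prosmans--Schneiders~\cite{PS} showed that a perfect complex over the operators of infinite order is determined by its solutions, provided that these are regarded as sheaves of ind-Banach spaces.

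Let $X$ be a smooth rigid-analytic variety over a complete discretely valued field $k$ of mixed characteristic $(0,p)$ with perfect residue field, and let $\nu\colon X_{\proet}\to X_{\et}$ be the projection. In this setting solutions are taken in period sheaves. Scholze~\cite[Theorem~7.6]{Sch13} embedded filtered vector bundles with integrable connection into $\BdR$-local systems. Wiersig~\cite{W25} proved an analogue of the theorem of Prosmans--Schneiders for coadmissible modules over infinite-order operators, again with ind-Banach coefficients. He then treated the sheaf $\cD$ of finite-order operators. Write $\bB^+_{\pdR}=\BdR[\log t]$ and $\bB_{\pdR}=\bB^+_{\pdR}[1/t]$, and let $\OB_{\pdR}$ be the associated period structure sheaf. By~\cite[Theorem~1.1]{W26}, the functor
\begin{equation}\label{eq:wiersig}
 \Sol\colon D^b_{F,\coh}(\cD)^{\op}\to D(\bB^+_{\pdR}),\qquad
 \cN\mapsto F_0R\shHom^F_{\nu^{-1}\cD}(\nu^{-1}\cN,\OB_{\pdR})
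\end{equation}
is fully faithful on bounded coherent complexes with good filtrations.

Each of these theorems imposes a finiteness condition on the source. Each also keeps a structure on the target which controls convergence, namely an ind-Banach structure or a lattice. We show that for finite-order operators in the $p$-adic setting neither is needed.

\subsection{Main result}

Beyond coherent modules it is natural to use a covariant functor. Let $D_F(\cD^{\op})$ be the unbounded derived category of all filtered right $\cD$-modules on $X_{\et}$. The \emph{de Rham functor} is
\[
 \DR\colon D_F(\cD^{\op})\to D(\bB^+_{\pdR}),\qquad
 \cM\mapsto F_0\bigl(\nu^{-1}\cM\otimes^L_{\nu^{-1}\cD}\OB_{\pdR}\bigr),
\]
where the filtered tensor product is not completed. Let $D_F^{\lb}(\cD^{\op})$ be the full subcategory of those $\cM$ for which, locally on $X$, one has $\gr_n\cM=0$ for $n\ll0$. It contains every module whose filtration is bounded below. It also contains every unfiltered complex, through the constant filtration $F_n\cM=\cM$.

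\begin{thm}[Theorem~\ref{thm:reconstruction} and Corollary~\ref{cor:ff}]\label{intro:main}
The functor
\[
 \DR\colon D_F^{\lb}(\cD^{\op})\hookrightarrow D(\bB^+_{\pdR})
\]
is fully faithful. In particular, so are the functors
\begin{align}
 D(\cD^{\op})&\hookrightarrow D(\bB_{\pdR}),&
 \cM&\mapsto\nu^{-1}\cM\otimes^L_{\nu^{-1}\cD}\OB_{\pdR},\label{eq:DRunf}\\
 D^b_{\coh}(\cD)^{\op}&\hookrightarrow D(\bB_{\pdR}),&
 \cN&\mapsto R\shHom_{\nu^{-1}\cD}(\nu^{-1}\cN,\OB_{\pdR}).\label{eq:Solunf}
\end{align}
\end{thm}

Both categories in~\eqref{eq:DRunf} are the unbounded derived categories of all sheaves of modules over a sheaf of abstract rings. No filtration, topology or quasi-coherence is involved.

\begin{remark}
For good filtrations, Theorem~\ref{intro:main} is equivalent by duality to the full faithfulness of~\eqref{eq:wiersig}. The statement about~\eqref{eq:Solunf} is not obtained from this by formally inverting $t$, because $F_0\OB_{\pdR}$ is the $t$-adic completion of a free module of infinite rank. For $\cN=\cD$ it says that
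\[
 \cD\isomap R\nu_*R\shHom_{\bB_{\pdR}}(\OB_{\pdR},\OB_{\pdR})
\]
with the unfiltered $R\shHom$. This is an automatic continuity statement in all cohomological degrees.
\end{remark}

\subsection{Application: the essential image}\label{subsec:introimage}

Put $\Bbar=\bB^+_{\pdR}/t$. For $\cF\in D(\bB^+_{\pdR})$, let $\overline\cF\in D(\Bbar)$ be its derived reduction modulo $t$, with Tate twists $\overline\cF(n)$. We say that $\cF$ is
\begin{itemize}
\item \emph{complete} if it is derived $t$-complete, that is, $R\shHom_{\bB^+_{\pdR}}(\bB_{\pdR},\cF)=0$;
\item \emph{unipotent} if $\overline\cF$ lies in the smallest triangulated subcategory of $D(\Bbar)$ which is closed under direct sums and contains $j_!\Bbar(n)$ for all $n\in\bZ$ and all \'etale $j\colon V\to X$;
\item \emph{finite} if, locally on $X$, the complexes of $\cO$-modules $R\nu_*\overline\cF(n)$ are perfect, and zero for all but finitely many $n$.
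\end{itemize}
These conditions mention neither $\cD$ nor $\OB_{\pdR}$. The subscript $\perf$ below denotes locally perfect complexes. For quasi-compact $X$ these are the bounded coherent ones, cf.~\cite[Proposition~4.5]{W26}.

\begin{thm}[Corollary~\ref{cor:image}]\label{intro:image}
The formulas~\eqref{eq:wiersig} and~\eqref{eq:Solunf} define equivalences
\begin{itemize}
\item[(i)] from $D_{F,\perf}(\cD)^{\op}$ to the category of complete, unipotent and finite objects of $D(\bB^+_{\pdR})$;
\item[(ii)] from $D_{\perf}(\cD)^{\op}$ to the category of objects of $D(\bB_{\pdR})$ which, \'etale locally on $X$, are of the form $\cF[1/t]$ with $\cF$ complete, unipotent and finite.
\end{itemize}
\end{thm}

Theorem~\ref{thm:equivalence} extends (i) to all complete unipotent objects.

\subsection{Optimality}\label{subsec:introopt}

One would like to drop the condition on $\gr_n\cM$ in Theorem~\ref{intro:main}, but there is an obstruction. Let $D_F^\sharp(\cD^{\op})\supseteq D_F^{\lb}(\cD^{\op})$ consist of those $\cM$ for which
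\begin{equation}\label{eq:sharp}
 R\varprojlim\bigl(\cdots\xrightarrow{\xi}\gr_{-2}\cM\xrightarrow{\xi}\gr_{-1}\cM\xrightarrow{\xi}\gr_0\cM\bigr)=0
\end{equation}
for every local vector field $\xi$. In other words, $\gr\cM$ is derived complete along the zero section of the cotangent bundle. For an abelian group $H$, let $\bfA[H]$ be the inverse system of Marde\v si\'c--Prasolov~\cite{MP}. It is indexed by the functions $g\colon\bN\to\bN$, its terms are $\bigoplus_{a\in\bN}\bigoplus_{m<g(a)}H$, and its transition maps are the projections.

\begin{thm}[\S\ref{sec:optimal}]\label{intro:optimal}
Suppose that $X$ is nonempty of dimension $d\geq1$.
\begin{itemize}
\item[(i)] Every full subcategory of $D_F(\cD^{\op})$ which contains $D_F^{\lb}(\cD^{\op})$ and on which $\DR$ is fully faithful lies in $D_F^\sharp(\cD^{\op})$. The latter is a proper subcategory.
\item[(ii)] The functor $\DR$ is fully faithful on $D_F^\sharp(\cD^{\op})$ if and only if $\varprojlim^i\bfA[H]=0$ for all $i\geq1$ and all $\bQ$-vector spaces $H$. This fails under the continuum hypothesis and holds after adjoining $\beth_\omega$ Cohen reals. It is therefore independent of \textup{ZFC}.
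\end{itemize}
\end{thm}

The variable $\log t$ cannot be dropped either. Proposition~\ref{prop:dR} computes the exact defect over $\BdR$.

\subsection{Proof of Theorem~\ref{intro:main}}

The functor $\DR$ has a right adjoint $\RH$, and we prove that the unit is an isomorphism. This amounts to computing $R\Hom(F_0\OB_{\pdR},\cF)$ for certain $\cF$ which are not $t$-complete. Locally $F_0\OB_{\pdR}$ is a completed polynomial ring. We write it as a union of submodules $\widehat P_f$, where $f\colon\bN\to\bN$ prescribes a rate of $t$-adic decay for the coefficients.

The inclusion $\widehat P_f\subset\widehat P_{\lfloor f/2\rfloor}$ behaves like a trace class map. From the point of view of a sheaf in which null sequences are summable, it factors through the free module on a null sequence. Together with a projection formula for $\nu$, this expresses $\RH(\DR\cM)$ as a derived limit over all $f$. Its terms are governed by $\cD$, refiltered so that monomials of order $m$ have degree $m-f(m)$. The index set is uncountable, and such derived limits can depend on set theory. For $\cM\in D_F^{\lb}(\cD^{\op})$, however, the system is eventually constant.

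\subsection{Comparison with other work}

The Morita-theoretic point of view comes from~\cite{PS,W25,W26}. From~\cite{W26} we take the sheaf $\OB_{\pdR}$ and its cohomology, and Lemma~\ref{lem:weighted} is a weighted version of the computation of filtered endomorphisms in~\cite[\S3.2]{W26}. Summability of null sequences is Clausen--Scholze's definition of light solid groups, and the telescoping identity in Lemma~\ref{lem:prozero} is adapted from their theory; see~\cite[\S3]{RC}. They also observed that $\bfA[H]$ controls Ext groups of condensed abelian groups; see the introduction of~\cite{CLH}.

The argument in \S\ref{sec:image} is a form of the Koszul duality between $\cD$ and the de Rham complex~\cite{Kap}. Modulo $t$ it is related to the Simpson correspondences for perfect complexes in~\cite{AHLB,SN}. Approaches to the Riemann--Hilbert functor through quasi-coherent sheaves on analytic stacks are developed in~\cite[\S6.7]{ALBRCS} and~\cite[\S7]{Hau}. We do not use them.

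\subsection{Conventions}

We assume that $X$ has pure dimension $d$, and $0\in\bN$. Derived categories are unbounded and carry their stable $\infty$-categorical enhancements, so that cones and derived limits are functorial. For complexes, \emph{bounded below} refers to the cohomological degree.

All $\cO$-modules and $\cD$-modules are sheaves on $X_{\et}$. Perfect complexes on the analytic site, filtered or not, embed fully faithfully into those on $X_{\et}$, since $\cD_{\leq n}$ and $\cD$ have the same cohomology on affinoids in both topologies.

\section{Background}

\subsection{Filtrations and differential operators}

Let $\sR=\bigoplus_{n\geq0}\cD_{\leq n}\hbar^n$ be the Rees algebra of $\cD$, and let $\sO=\cO[\hbar]\subset\sR$. As in~\cite[\S4.1]{W26}, we identify $D_F(\cD^{\op})$, $D_F(\cD)$ and $D_F(\cO)$ with the derived categories of graded right $\sR$-modules, graded left $\sR$-modules and graded $\sO$-modules. We write $\cM_n$ for the component of degree $n$, which corresponds to $F_n\cM$, and put
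\[
 \cM\langle m\rangle_n=\cM_{m+n},\qquad \gr_n\cM=\cone(\hbar\colon\cM_{n-1}\to\cM_n).
\]
Limits, direct images and cohomology of graded objects are formed degreewise. Since $\sR[1/\hbar]=\cD[\hbar^{\pm1}]$, the category $D(\cD^{\op})$ is the full subcategory of $D_F(\cD^{\op})$ on which $\hbar$ is invertible.

An affinoid $V\in X_{\et}$ is \emph{toric} if it is equipped with a map to the torus $\operatorname{Sp}k\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle$ which is a composite of rational embeddings and finite \'etale maps. Toric affinoids form a basis of $X_{\et}$. On such a $V$, put $\delta_i=z_i\partial/\partial z_i$ and $\xi_i=\delta_i\hbar$. The $\xi_i$ commute, and the monomials $\xi^\alpha$, $\alpha\in\bN^d$, form a basis of $\sR$ as a left $\sO$-module. We call the complexes $\cE\otimes_{\sO}\sR$ with $\cE\in D_F(\cO)$ \emph{induced}.

\begin{lem}\label{lem:spencer}
If $X$ is toric, every $\cM\in D_F(\cD^{\op})$ is a finite iterated extension of cohomological shifts of the induced complexes $\cM\langle-i\rangle\otimes_{\sO}\sR$, $0\leq i\leq d$.
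\end{lem}

\begin{proof}
This is the Spencer resolution. For a module $\cM$, consider the Koszul complex of the commuting endomorphisms $m\otimes P\mapsto m\xi_i\otimes P-m\otimes\xi_iP$ of $\cM\otimes_{\sO}\sR$. Filter it by the degree of $P$ in the $\xi_i$. The associated graded complex is, up to sign, the Koszul complex of the variables on $\cM[\xi_1,\dots,\xi_d]$. So we have a functorial resolution of $\cM$ of length $d$, which we apply termwise to a complex.
\end{proof}

\subsection{The \'etale and pro-\'etale sites}

An affinoid $V\in X_{\et}$ has Krull dimension at most $d$. By~\cite[Corollary~2.4.13]{AGV},
\begin{equation}\label{eq:cd}
 H^i(V_{\et},\cE)=0\quad\text{for $i>d$ and every sheaf $\cE$ of $\bQ$-vector spaces.}
\end{equation}
Isomorphisms on $X_{\et}$ are detected at geometric points~\cite[\S2.5]{Hub}.

We use the site $X_{\proet}$ of~\cite[\S3]{Sch13} with the coverings of~\cite{Sch16}. An object $U=\varprojlim U_i$ is \emph{pro-finite \'etale} over an affinoid $V\in X_{\et}$ if the $U_i$ are finite \'etale over $V$. Such objects are quasi-compact and quasi-separated and form a basis, and their cohomology commutes with filtered colimits of sheaves. Moreover $\nu^{-1}\cE(U)=\varinjlim\cE(U_i)$ for every sheaf $\cE$ on $X_{\et}$. See~\cite[Proposition~3.12 and Lemma~3.16]{Sch13}.

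\begin{lem}\label{lem:refine}
Let $U$ be pro-finite \'etale over $V$, let $\bar x$ be a geometric point of $V$, and fix a covering of $U$. After replacing $V$ by an affinoid \'etale neighbourhood of $\bar x$, the covering has a finite refinement whose disjoint union $U'$ is pro-finite \'etale over $V$.
\end{lem}

\begin{proof}
Each member of the covering is a transfinite tower of finite \'etale surjections over an object \'etale over $U$. Finitely many members suffice. Their \'etale parts are pulled back from an \'etale covering of some $U_i$, by~\cite[Lemma~3.10]{Sch13}. After shrinking $V$, the space $U_i$ is a finite disjoint union of copies of $V$. After shrinking again, each copy lifts to a member of this \'etale covering. Pull the towers back along these lifts.
\end{proof}

\subsection{Period sheaves}

From now on we abbreviate
\[
 \bB^+=\bB^+_{\pdR}=\BdR[\ell],\qquad\bB=\bB_{\pdR},\qquad\OB=\OB_{\pdR},\qquad\ell=\log t.
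\]
These are defined in~\cite[\S\S2.4--2.6]{W26}. Thus $F_n\bB=t^{-n}\bB^+$, and $\OB=\bB\widehat\otimes_{\bB_{\dR}}\OB_{\dR}$, where $\OB_{\dR}$ is the completed sheaf of~\cite{DLLZ}. The sheaf $\OB$ is a filtered $\nu^{-1}\cD$-$\bB$-bimodule, with the exhaustive filtration $F_n\OB=t^{-n}F_0\OB$. We write $\sB=\bigoplus_nF_n\OB\,\hbar^n$ for its Rees module.

For toric $V$, let $\widetilde V\to V$ be the pro-finite \'etale covering obtained by adjoining $\overline k$ and all $p$-power roots of the $z_i$. On it we have the sections $t$, $\ell$ and
\[
 W_i=t^{-1}\log\bigl(z_i/[z_i^\flat]\bigr).
\]
The descent datum for $\widetilde V\to V$ acts on them by substitutions
\begin{equation}\label{eq:descent}
 t\mapsto\chi t,\qquad\ell\mapsto\ell+\log\chi,\qquad W_i\mapsto\chi^{-1}(W_i-c_i),
\end{equation}
where $\chi$ is the cyclotomic character and the $c_i$ take values in $\bZ_p$. We call $U\in X_{\proet}$ \emph{small} if it is affinoid perfectoid and lies over some $\widetilde V$. Small objects form a basis. For small $U$, the ring $\BdR(U)$ is $t$-torsion-free and $t$-adically complete, and $(\BdR/t^m)(U)=\BdR(U)/t^m$, by~\cite[Theorem~6.5]{Sch13}.

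The next proposition collects what we need about $\OB$. It is contained in~\cite[Corollary~2.6, Lemma~3.5, and Proposition~3.1 with its proof]{W26}, and it rests on~\cite[Corollary~6.15 and Proposition~6.16]{Sch13}.

\begin{prop}\label{prop:input}
Let $V$ be toric and let $U$ be small over $\widetilde V$.
\begin{itemize}
\item[(i)] The ring $F_0\OB(U)$ is the $t$-adic completion of $\BdR(U)[\ell,W_1,\dots,W_d]$, and $\delta_i$ acts as $t^{-1}\partial/\partial W_i$. In particular $\gr_n\OB|_U$ is a direct sum of copies of $\widehat\cO$.
\item[(ii)] One has $F_n\OB\cong R\varprojlim_mF_n\OB/F_{n-m}\OB$, and $H^i(U,F_n\OB)=0$ for $i>0$.
\item[(iii)] One has $\cO(V)\isomap R\Gamma(V_{\proet},F_n\OB)$ for $n\geq0$, and $R\Gamma(V_{\proet},F_n\OB)=0$ for $n<0$.
\end{itemize}
\end{prop}

\section{Key technical computations}\label{sec:key}

For $\cE\in D_F(\cO)$ and a complex $\cG$ of graded $\nu^{-1}\sO$-modules, we write
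\[
 \cE\otimes\cG:=\nu^{-1}\cE\otimes^L_{\nu^{-1}\sO}\cG,\qquad N(\cE):=(\cE\otimes\sB)_0\in D(\bB^+).
\]
Thus $N(\cE)=\DR(\cE\otimes_{\sO}\sR)$. The goal of this section is Theorem~\ref{thm:formula}, which computes $R\Hom_{\bB^+}(F_0\OB,N(\cE))$.

\subsection{A projection formula}

\begin{prop}\label{prop:projection}
Let $U$ be pro-finite \'etale over an affinoid $V\in X_{\et}$, and let $\nu_U\colon X_{\proet}/U\to V_{\et}$ be the projection. If $\cE$ and $\cG$ are bounded below, then
\[
 \cE\otimes^L_{\sO}R\nu_{U*}\cG\isomap R\nu_{U*}(\cE\otimes\cG).
\]
\end{prop}

\begin{proof}
The stalks of $\sO$ are filtered colimits of regular rings of dimension $d+1$, so they have weak dimension at most $d+1$. Hence $\tau_{\geq m}\cE$ contributes to both sides only in degrees which tend to infinity with $m$. We may therefore assume that $\cE$ is a sheaf.

Consider the presheaf of complexes on $X_{\proet}/U$ given by
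\[
 \mathcal C(U')=\cone\Bigl(\nu^{-1}\cE(U')\otimes^L_{\nu^{-1}\sO(U')}R\Gamma(U',\cG)\to R\Gamma(U',\cE\otimes\cG)\Bigr).
\]
Its sheafification is zero, so each of its cohomology classes dies on a covering. Fix a geometric point $\bar x$ of $V$. Let $U'\in X_{\proet}/U$ be pro-finite \'etale over an affinoid \'etale neighbourhood $V'\to V$ of $\bar x$, and put
\[
 C(U')=\varinjlim_{V''}\mathcal C(U'\times_{V'}V''),
\]
where $V''$ runs through the affinoid \'etale neighbourhoods of $\bar x$ in $V'$. The colimit of the groups $\nu^{-1}\cE(U'\times_{V'}V'')$ is the module of locally constant functions from the profinite set $U'_{\bar x}$ to $\cE_{\bar x}$, and likewise for $\sO$. Consequently $C(U')$ is the cone of
\[
 \cE_{\bar x}\otimes^L_{\sO_{\bar x}}\varinjlim_{V''}R\Gamma(U'\times_{V'}V'',\cG)\to\varinjlim_{V''}R\Gamma(U'\times_{V'}V'',\cE\otimes\cG).
\]
We have to show that $C(U)=0$.

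The complexes $C(U')$ are bounded below uniformly in $U'$. They satisfy \v Cech descent for pro-finite \'etale coverings $U''\to U'$. Indeed, filtered colimits and tensor products with modules of finite flat dimension commute with totalisations of uniformly bounded below cosimplicial complexes. Suppose that some $H^iC(U')$ is nonzero, and choose $i$ minimal as $U'$ varies. By descent, $H^iC(U')\to H^iC(U'')$ is injective for every such covering. On the other hand, shrinking $V'$ does not change $C(U')$, so by Lemma~\ref{lem:refine} every class dies on such a covering. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:truncation}
For every $\cE\in D_F(\cO)$, the canonical maps
\[
 \cE\to R\varprojlim_m\tau_{\geq-m}\cE,\qquad N(\cE)\to R\varprojlim_mN(\tau_{\geq-m}\cE),\qquad\cE_0\to R\nu_*N(\cE)
\]
are isomorphisms.
\end{cor}

\begin{proof}
Let $U$ be small and pro-finite \'etale over the affinoid $V$. If $V'\to V$ is a composite of rational embeddings and finite \'etale maps, then $U\times_VV'$ is small by~\cite[Lemma~4.5]{Sch13}. So $R\nu_{U*}\sB$ is concentrated in degree zero. By Proposition~\ref{prop:projection} and~\eqref{eq:cd}, the complex $R\Gamma(U,N(\cE'))$ lies in degrees $\leq d$ for every sheaf $\cE'$.

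It follows that, for fixed $i$, the tower $H^i(U,N(\tau_{\geq-m}\cE))$ is constant from some $m$ on, independently of $U$. Sheafifying, the $i$th cohomology sheaf of $R\varprojlim_mN(\tau_{\geq-m}\cE)$ is that of $N(\tau_{\geq-m}\cE)$ for large $m$. Since $N$ is right $t$-exact, this is also the $i$th cohomology sheaf of $N(\cE)$. So the second map is an isomorphism. The same argument with~\eqref{eq:cd} alone treats the first.

Proposition~\ref{prop:input}(iii) says that $R\nu_*\sB=\sO$. By Proposition~\ref{prop:projection}, the third map is an isomorphism when $\cE$ is bounded below. The general case follows by passing to the limit.
\end{proof}

\subsection{Null sequences}

Let $S=\bN\cup\{\infty\}$ be the one-point compactification of $\bN$. The object $X\times S\in X_{\proet}$ represents the sheaf $\underline S$ of continuous maps to $S$. Put
\[
 \bP=\bZ[\underline S]/\bZ[\infty],\qquad c(\cG)=R\shHom_{\bZ}(\bP,\cG).
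\]
The sheaf $\bP$ is a direct summand of $\bZ[\underline S]$, hence flat, and
\begin{equation}\label{eq:c}
 R\Gamma(U,c(\cG))=\fib\bigl(R\Gamma(U\times S,\cG)\to R\Gamma(U\times\{\infty\},\cG)\bigr).
\end{equation}
The map $s\mapsto s+1$ induces an endomorphism $\sigma$ of $\bP$, and hence of $c(\cG)$.

\begin{lem}\label{lem:solid}
Let $\cE\in D_F(\cO)$ be bounded below. Then $(\cE\otimes c(\sB))_0\isomap c(N(\cE))$, and $1-\sigma$ is invertible on both $c(\sB)$ and $c(N(\cE))$.
\end{lem}

\begin{proof}
Let $U$ be pro-finite \'etale over $V$. Then so is $U\times S$. By~\eqref{eq:c} and Proposition~\ref{prop:projection}, the functor $R\nu_{U*}$ sends both $\cE\otimes c(\sB)$ and $c(\cE\otimes\sB)$ to
\[
 \cE\otimes^L_{\sO}\fib\bigl(R\nu_{U\times S\,*}\sB\to R\nu_{U*}\sB\bigr).
\]
So the map $\cE\otimes c(\sB)\to c(\cE\otimes\sB)$ is an isomorphism on $R\Gamma(U,-)$ for all $U$ in a basis. This proves the first assertion.

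If $U$ is small, then $U\times S$ is small, and $\widehat\cO(U\times S)$ is the space of continuous maps $S\to\widehat\cO(U)$. Thus $R\Gamma(U,c(\widehat\cO))$ is the space of null sequences in the non-archimedean Banach space $\widehat\cO(U)$. The operator $1-\sigma$ acts on it by $(x_n)\mapsto(x_n-x_{n+1})$, with inverse $(y_n)\mapsto(\sum_{i\geq n}y_i)$. Invertibility of $1-\sigma$ on $R\Gamma(U,c(-))$ passes to direct sums of sheaves, to extensions and to derived limits. By Proposition~\ref{prop:input} it holds for each $F_n\OB$. It then holds for $N(\cE)$ by the first assertion.
\end{proof}

\subsection{Approximating the period structure sheaf}

For the rest of this section $X$ is toric. Let $\mathfrak F$ be the set of nondecreasing functions $f\colon\bN\to\bN$ such that both $f(m)$ and $m-f(m)$ tend to infinity. It is stable under pointwise minima, under $f\mapsto\lfloor f/2\rfloor$, and under $f\mapsto f^+$, where $f^+(m)=f(m+1)$. Limits and colimits over $\mathfrak F$ are taken as $f$ \emph{decreases}.

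Over $\widetilde X$, let $P_f\subset F_0\OB$ be the free $\BdR$-submodule with basis
\begin{equation}\label{eq:basis}
 e_{\alpha,j}=t^{f(|\alpha|+j)}W^\alpha\ell^j,\qquad\alpha\in\bN^d,\ j\in\bN.
\end{equation}
Since $f$ is nondecreasing, $P_f$ is stable under~\eqref{eq:descent} and descends to $X_{\proet}$. Put $\widehat P_f=\varprojlim_mP_f/t^m$. Its sections on a small $U$ over $\widetilde X$ are the sums $\sum x_{\alpha,j}e_{\alpha,j}$ whose coefficients $x_{\alpha,j}\in\BdR(U)$ tend to zero $t$-adically. So $\widehat P_f$ is a subsheaf of $F_0\OB$ which grows as $f$ decreases, and $t$ acts bijectively on $\widehat P_f/P_f$.

The sheaf $\widehat P_f$ is not stable under $\ell$, but $\ell\widehat P_{f^+}\subset\widehat P_f$. We define a $\bB^+$-module $K_f$ by the sequence
\begin{equation}\label{eq:Kf}
 0\to\bB^+\otimes_{\BdR}\widehat P_{f^+}\xrightarrow{\ \ell\otimes1-1\otimes\ell\ }\bB^+\otimes_{\BdR}\widehat P_f\to K_f\to0.
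\end{equation}
The first map is invariant under~\eqref{eq:descent}, so it is defined over $X$. It is injective, as one sees from the leading coefficient with respect to $\ell\otimes1$. Multiplication induces maps $K_f\to F_0\OB$.

\begin{lem}\label{lem:colimit}
One has $\varinjlim_fK_f\isomap F_0\OB$.
\end{lem}

\begin{proof}
Let $x=\sum a_{\alpha,j}W^\alpha\ell^j$ be a section of $F_0\OB$ on a small $U$ over $\widetilde X$. Let $v(m)$ be the largest integer $\leq m$ such that $t^{v(m)}$ divides every $a_{\alpha,j}$ with $|\alpha|+j\geq m$. Then $v$ is nondecreasing and unbounded, and $x\in\widehat P_f(U)$ for $f=\lfloor v/2\rfloor$. Hence $\varinjlim\widehat P_f=F_0\OB$. Every element of $\mathfrak F$ has the form $f^+$, so also $\varinjlim\widehat P_{f^+}=F_0\OB$. Finally, for any $\BdR[\ell]$-module $Y$, the cokernel of $\ell\otimes1-1\otimes\ell$ on $\BdR[\ell]\otimes_{\BdR}Y$ is $Y$.
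\end{proof}

For a $\bB^+$-module $Y$, let $\mathsf H(Y)$ be the complex of graded $\nu^{-1}\sO$-modules with
\[
 \mathsf H(Y)_n=R\shHom_{\bB^+}(Y,F_n\OB).
\]
Let $\sR^f\subset\cD[\hbar^{\pm1}]$ be the free graded left $\sO$-module on the elements $\delta^\alpha\hbar^{|\alpha|-f(|\alpha|)}$. It contains $\sR$. The operator $\delta^\alpha=t^{-|\alpha|}(\partial/\partial W)^\alpha$ kills $e_{\gamma,j}$ unless $|\gamma|\geq|\alpha|$. It therefore maps $\widehat P_f$ into $F_{|\alpha|-f(|\alpha|)}\OB$. So the action of $\cD$ gives maps $\sR^f\to R\nu_*\mathsf H(K_f)$, compatible as $f$ varies.

\begin{lem}\label{lem:weighted}
The map $\sR^f\to R\nu_*\mathsf H(K_f)$ is an isomorphism.
\end{lem}

\begin{proof}
Define $L_f$ by~\eqref{eq:Kf} with $P$ in place of $\widehat P$. Then $t$ is invertible on the cone of $L_f\to K_f$. By Proposition~\ref{prop:input}(ii), it follows that $\mathsf H(K_f)\cong\mathsf H(L_f)$. Over $\widetilde X$, the $\bB^+$-module $L_f$ has generators $e_{\alpha,j}$ and relations
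\[
 e_{\alpha,j+1}=t^{f(|\alpha|+j+1)-f(|\alpha|+j)}\ell\,e_{\alpha,j}.
\]
So $L_f$ is identified with the free $\bB^+$-submodule of $F_0\OB$ with basis $t^{f(|\alpha|)}W^\alpha$, $\alpha\in\bN^d$.

Let $L^m\subset L_f$ consist of the polynomials of degree at most $m$ in $W$. The operators $\delta^\alpha$ with $|\alpha|=m$ induce an isomorphism on $X_{\proet}$,
\[
 L^m/L^{m-1}\isomap\bigoplus_{|\alpha|=m}F_{m-f(m)}\bB.
\]
The $\bB^+$-module $F_r\bB$ is invertible, and $R\shHom_{\bB^+}(F_r\bB,F_n\OB)=F_{n-r}\OB$. Let $V\in X_{\et}$ be toric. Proposition~\ref{prop:input}(iii) and induction on $m$ give
\[
 \bigoplus_{|\alpha|\leq m,\ |\alpha|-f(|\alpha|)\leq n}\cO(V)\,\delta^\alpha\isomap R\Gamma(V_{\proet},\mathsf H(L^m)_n).
\]
Since $m-f(m)\to\infty$, the left-hand side equals $\sR^f_n(V)$ for large $m$. Now use $\mathsf H(L_f)=R\varprojlim_m\mathsf H(L^m)$.
\end{proof}

\subsection{Computing homomorphisms}

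Fix a bounded below $\cE\in D_F(\cO)$. For a $\bB^+$-module $Y$, put
\[
 \Psi(Y)=\cone\Bigl((\cE\otimes\mathsf H(Y))_0\to R\shHom_{\bB^+}(Y,N(\cE))\Bigr).
\]
This contravariant functor sends short exact sequences to distinguished triangles and commutes with localisation on $X_{\proet}$. Its values are bounded below uniformly in $Y$. Recall that an inverse system is \emph{pro-zero} if every term receives a zero transition map. Pro-zero systems are stable under subquotients and extensions, and all their derived limits vanish.

\begin{lem}\label{lem:prozero}
For every $i$, the system of cohomology sheaves $\mathcal H^i\Psi(K_f)$ is pro-zero.
\end{lem}

\begin{proof}
For a $\BdR$-module $Y$, write $\Psi'(Y)=\Psi(\bB^+\otimes_{\BdR}Y)$. We have
\[
 R\shHom_{\BdR}(\bP\otimes_\bZ Y,-)=R\shHom_{\BdR}(Y,c(-)).
\]
Lemma~\ref{lem:solid} therefore gives:
\begin{itemize}
\item[(a)] $\Psi'(\bP\otimes_\bZ\BdR)=0$;
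\item[(b)] $\Psi'$ inverts the endomorphism $(1-\sigma)\otimes1$ of $\bP\otimes_\bZ Y$, for every $Y$.
\end{itemize}
Both statements remain true over $\widetilde X$.

Let $f'=\lfloor f/2\rfloor$, and let $\iota\colon\widehat P_f\to\widehat P_{f'}$ be the inclusion. We claim that $\Psi'(\iota)$ is zero over $\widetilde X$. Enumerate the basis~\eqref{eq:basis} of $P_f$ as $e_0,e_1,\dots$. Since $f-f'\to\infty$, the $e_n$ tend to zero $t$-adically in $\widehat P_{f'}$. Let $U$ be small over $\widetilde X$, let $s\in\underline S(U)$, and let $x=\sum x_ne_n\in\widehat P_f(U)$. For $n\in\bN$, the loci $\{s=n\}$ and $\{s\leq n\}$ are open and closed in $U$. Write $1_{s=n}$ and $1_{s\leq n}$ for the corresponding idempotents of $\BdR(U)$. The series
\[
 x_s=\sum_n1_{s=n}x_n,\qquad e_s=\sum_n1_{s=n}e_n,\qquad x_{\geq s}=\sum_n1_{s\leq n}x_ne_n
\]
converge $t$-adically, the first in $\BdR(U)$ and the others in $\widehat P_{f'}(U)$. They are functorial in $U$ and vanish for $s=\infty$. We obtain $\BdR$-linear maps of sheaves
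\begin{align*}
 a&\colon\bP\otimes_\bZ\widehat P_f\to\bP\otimes_\bZ\BdR,&[s]\otimes x&\mapsto[s]\otimes x_s,\\
 b&\colon\bP\otimes_\bZ\BdR\to\widehat P_{f'},&[s]\otimes y&\mapsto ye_s,\\
 r&\colon\bP\otimes_\bZ\widehat P_f\to\widehat P_{f'},&[s]\otimes x&\mapsto x_{\geq s}.
\end{align*}
The identities $x_{\geq s}-x_{\geq s+1}=x_se_s$ and $x_{\geq0}=x$ say that
\[
 r\circ((1-\sigma)\otimes1)=b\circ a,\qquad r\circ([0]\otimes1)=\iota.
\]
By (a), $\Psi'(b\circ a)=0$. By (b), it follows that $\Psi'(r)=0$. Hence $\Psi'(\iota)=0$, as claimed.

Since $\widetilde X\to X$ is a covering, $\Psi'(\iota)$ is zero on cohomology sheaves over $X$. The same applies to $f^+$, and $\lfloor f^+/2\rfloor=(f')^+$. So the systems $\mathcal H^i\Psi'(\widehat P_f)$ and $\mathcal H^i\Psi'(\widehat P_{f^+})$ are pro-zero. We conclude with the long exact sequence attached to~\eqref{eq:Kf}.
\end{proof}

\begin{thm}\label{thm:formula}
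Let $X$ be toric and let $\cE\in D_F(\cO)$ be bounded below. There is an isomorphism, natural in $\cE$,
\[
 R\varprojlim_{f\in\mathfrak F}\ \bigoplus_{\alpha\in\bN^d}R\Gamma\bigl(X_{\et},\cE_{f(|\alpha|)-|\alpha|}\bigr)\isomap R\Hom_{\bB^+}(F_0\OB,N(\cE)),
\]
where the transition maps are powers of $\hbar$. Consider the map
\[
 \bigoplus_\alpha R\Gamma(X_{\et},\cE_{-|\alpha|})=R\Gamma\bigl(X_{\et},(\cE\otimes_{\sO}\sR)_0\bigr)\to R\Hom_{\bB^+}(F_0\OB,N(\cE))
\]
which sends $e\otimes P$ to $x\mapsto e\otimes Px$. Under the isomorphism, it is given by the maps $\hbar^{f(|\alpha|)}\colon\cE_{-|\alpha|}\to\cE_{f(|\alpha|)-|\alpha|}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:projection} and Lemma~\ref{lem:weighted},
\[
 R\nu_*(\cE\otimes\mathsf H(K_f))_0\cong(\cE\otimes_{\sO}\sR^f)_0=\bigoplus_\alpha\cE_{f(|\alpha|)-|\alpha|}.
\]
The definition of $\Psi$ thus gives an inverse system of distinguished triangles
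\[
 \bigoplus_\alpha R\Gamma\bigl(X_{\et},\cE_{f(|\alpha|)-|\alpha|}\bigr)\to R\Hom_{\bB^+}(K_f,N(\cE))\to R\Gamma(X_{\proet},\Psi(K_f)).
\]
By Lemma~\ref{lem:colimit}, the derived limit of the middle terms is $R\Hom_{\bB^+}(F_0\OB,N(\cE))$.

The $\Psi(K_f)$ are uniformly bounded below. So the system $H^i(X_{\proet},\Psi(K_f))$ has a finite filtration whose graded pieces are subquotients of the systems $H^q(X_{\proet},\mathcal H^{i-q}\Psi(K_f))$. It is pro-zero by Lemma~\ref{lem:prozero}. The spectral sequence for $R\varprojlim_f$ converges by the same lower bound, so the derived limit of the right-hand terms vanishes. This proves the first assertion. The second holds because $\sR^f\to R\nu_*\mathsf H(K_f)$ extends the action of $\sR$.
\end{proof}

\section{The reconstruction theorem}

\subsection{An adjunction}

Let $X$ be arbitrary again. In terms of Rees modules,
\[
 \DR(\cM)=\bigl(\nu^{-1}\cM\otimes^L_{\nu^{-1}\sR}\sB\bigr)_0.
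\]
By the tensor--Hom adjunction, $\DR$ has the right adjoint
\[
 \RH\colon D(\bB^+)\to D_F(\cD^{\op}),\qquad\RH(\cF)_n=R\nu_*R\shHom_{\bB^+}(F_{-n}\OB,\cF),
\]
where $\sR$ acts by precomposition. We write $\eta_\cM\colon\cM\to\RH(\DR\cM)$ for the unit. Both functors commute with restriction to objects of $X_{\et}$. Since $F_n\OB=F_n\bB\otimes_{\bB^+}F_0\OB$, both intertwine the twist $\langle n\rangle$ with $F_n\bB\otimes_{\bB^+}-$, and $\hbar$ corresponds to the inclusion $F_{n-1}\bB\subset F_n\bB$. In particular
\begin{equation}\label{eq:invert}
 \DR(\cM[1/\hbar])=\DR(\cM)[1/t].
\end{equation}

\subsection{Reconstruction and full faithfulness}

\begin{thm}\label{thm:reconstruction}
For every $\cM\in D_F^{\lb}(\cD^{\op})$, the unit $\eta_\cM$ is an isomorphism.
\end{thm}

\begin{proof}
The question is local, so let $X$ be toric and $\gr_n\cM=0$ for $n\ll0$. By Lemma~\ref{lem:spencer}, we may assume that $\cM=\cE\otimes_{\sO}\sR$, where $\hbar\colon\cE_{n-1}\to\cE_n$ is an isomorphism for $n\ll0$. This condition is stable under twists, so it suffices to treat the component of $\eta_\cM$ of degree zero. It is also inherited by $\tau_{\geq-m}\cE$, and $\tau_{\geq-m}\cM=(\tau_{\geq-m}\cE)\otimes_{\sO}\sR$. By Corollary~\ref{cor:truncation}, and since $\RH$ preserves limits, we may assume that $\cE$ is bounded below. Finally, it suffices to check that $\eta_\cM$ induces an isomorphism on $R\Gamma(V,-)$ for every toric $V\in X_{\et}$, and we rename $V$ as $X$.

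Choose $a\geq0$ such that $\hbar\colon\cE_{n-1}\to\cE_n$ is an isomorphism for $n\leq-a$. The functions $f\in\mathfrak F$ with
\[
 f(m)\leq\max\bigl(0,\lfloor(m-a)/2\rfloor\bigr)\quad\text{for all }m
\]
are cofinal. For such an $f$ and any $m$, either $f(m)=0$ or $f(m)-m\leq-a$. In both cases $\hbar^{f(m)}\colon\cE_{-m}\to\cE_{f(m)-m}$ is an isomorphism. The inverse system in Theorem~\ref{thm:formula} is therefore constant on a cofinal subset, and the unit identifies $R\Gamma(X_{\et},\cM_0)$ with its value.
\end{proof}

\begin{cor}\label{cor:ff}
The functor $\DR$ is fully faithful on $D_F^{\lb}(\cD^{\op})$, and the functor~\eqref{eq:DRunf} is fully faithful. The formulas~\eqref{eq:wiersig} and~\eqref{eq:Solunf} define fully faithful functors on $D_{F,\perf}(\cD)^{\op}$ and $D_{\perf}(\cD)^{\op}$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:reconstruction} by adjunction. On complexes with $\hbar$ invertible, $\DR$ is the composite of~\eqref{eq:DRunf} with the restriction functor $D(\bB)\to D(\bB^+)$. The latter is fully faithful because $\bB$ is a localisation of $\bB^+$. This gives the second assertion.

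The duality $\cN\mapsto\cN^*=R\shHom_{\cD}(\cN,\cD)$, filtered or not, is an anti-equivalence between perfect complexes of left modules and of right modules. For perfect $\cN$, the solution complex of $\cN$ is $\DR(\cN^*)$. Perfect filtered complexes lie in $D_F^{\lb}(\cD^{\op})$, so the last assertion follows.
\end{proof}

\subsection{De Rham coefficients}

Define $\DR_{\dR}\colon D_F(\cD^{\op})\to D(\BdR)$ and its right adjoint $\RH_{\dR}$ as above, with $\OB_{\dR}$ in place of $\OB$.

\begin{prop}\label{prop:dR}
For $\cM,\cM'\in D_F^{\lb}(\cD^{\op})$, there is a natural isomorphism
\[
 \Hom(\cM,\cM')\oplus\Hom(\cM,\cM'[-1])\isomap\Hom(\DR_{\dR}\cM,\DR_{\dR}\cM').
\]
In particular, $\DR_{\dR}$ is fully faithful on the abelian category of all right $\cD$-modules. If $X\neq\emptyset$, it is not full on its derived category.
\end{prop}

\begin{proof}
The identity and cup product with $\log\chi\in H^1(X_{\proet},\BdR)$ give a natural map $\DR_{\dR}(\cM\oplus\cM[-1])\to\DR_{\dR}\cM$. It suffices to show that its adjoint $\cM\oplus\cM[-1]\to\RH_{\dR}(\DR_{\dR}\cM)$ is an isomorphism.

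Parts (i) and (ii) of Proposition~\ref{prop:input} hold for $\OB_{\dR}$ with $\ell$ omitted. By~\cite[Proposition~6.16(ii)]{Sch13} and completeness, part (iii) holds with $\cO(V)\oplus\cO(V)[-1]$ in place of $\cO(V)$, the generators being $1$ and $\log\chi$. Repeat \S\ref{sec:key} without $\ell$, taking $K_f=\widehat P_f$ and $L_f=P_f$. Part (iii) was used in only two places. One is the last map of Corollary~\ref{cor:truncation}, which is not needed here. The other is Lemma~\ref{lem:weighted}, which now gives $\sR^f\oplus\sR^f[-1]\isomap R\nu_*\mathsf H(K_f)$. So Theorem~\ref{thm:formula} holds with $\cE\oplus\cE[-1]$ on its left-hand side, and the proof of Theorem~\ref{thm:reconstruction} applies.
\end{proof}

\section{Application: the essential image}\label{sec:image}

\subsection{Restriction to the zero section}

For $\cM\in D_F(\cD^{\op})$, put
\[
 \Kos(\cM)=\cM\otimes^L_{\sR}\cO,\qquad\text{where }\cO=\sR/\sR_{>0}.
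\]
This is a complex of graded $\cO$-modules. On a toric affinoid it is the Koszul complex of $\xi_1,\dots,\xi_d$ on $\gr\cM$. The category $D_F^\sharp(\cD^{\op})$ defined by~\eqref{eq:sharp} is triangulated. We call $\cM$ \emph{complete} if it lies in $D_F^\sharp(\cD^{\op})$ and $R\varprojlim_n\cM_{-n}=0$.

\begin{lem}\label{lem:nakayama}
Let $\cM\in D_F^\sharp(\cD^{\op})$, and suppose that $\Kos(\cM)_n=0$ for $n<a$. Then $\gr_n\cM=0$ for $n<a$. If $\cM$ is complete, then also $\cM_n=0$ for $n<a$.
\end{lem}

\begin{proof}
Let $Q$ be a graded complex with an endomorphism $\xi$ of degree one such that $R\varprojlim_\xi Q_{-n}=0$. If the cone of $\xi$ vanishes in degrees $n<a$, then so does $Q$, because the tower is constant in that range. Work on a toric affinoid. Apply this observation to $\xi_i$ acting on the Koszul complex of $\xi_1,\dots,\xi_{i-1}$ on $\gr\cM$, for $i=d,\dots,1$. For the last assertion, apply it to $\hbar$ acting on $\cM$.
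\end{proof}

\begin{prop}\label{prop:koszul}
Let $\cF\in D(\bB^+)$ and $\cM\in D_F(\cD^{\op})$.
\begin{itemize}
\item[(i)] The complex $\RH(\cF)$ lies in $D_F^\sharp(\cD^{\op})$. It is complete if $\cF$ is complete.
\item[(ii)] There are natural isomorphisms $\Kos(\RH\cF)_n\cong R\nu_*\overline\cF(-n)$.
\item[(iii)] The map $\Kos(\eta_\cM)$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
Applying $\RH$ to the triangle $F_{-1}\bB\otimes_{\bB^+}\cF\to\cF\to\overline\cF$ gives
\[
 \gr_n\RH(\cF)=R\nu_*R\shHom_{\Bbar}(\gr_{-n}\OB,\overline\cF).
\]
Locally $\gr\OB=\Bbar[t^{\pm1},W_1,\dots,W_d]$, and every vector field $\xi$ lowers the degree in $W$. So the colimit of the $\gr_n\OB$ along $\xi$ vanishes, which gives~\eqref{eq:sharp}. Moreover $R\varprojlim_n\RH(\cF)_{-n}=R\nu_*R\shHom_{\bB^+}(\OB,\cF)$. This vanishes for complete $\cF$, because $\OB$ is a $\bB$-module. This proves (i).

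The Koszul complex computing $\Kos(\RH\cF)_n$ is obtained by applying the functor $R\nu_*R\shHom_{\Bbar}(-,\overline\cF)$ to
\[
 \gr_{-n}\OB\to\gr_{-n+1}\OB\otimes_\cO\Omega^1\to\cdots\to\gr_{-n+d}\OB\otimes_\cO\Omega^d.
\]
Locally this is the de Rham complex of a polynomial algebra over the $\bQ$-algebra $\Bbar$. It is thus a resolution of $\gr_{-n}\bB=\Bbar(n)$. This proves (ii), the isomorphism being induced by restriction to $\gr\bB\subset\gr\OB$.

For (iii), we may work locally and in degree zero. By Lemma~\ref{lem:spencer}, we may assume that $\cM=\cE\otimes_{\sO}\sR$. By (ii), the map in question is then the map $\gr_0\cE\to R\nu_*\overline{N(\cE)}$ induced by $e\mapsto e\otimes1$. It is an isomorphism by Corollary~\ref{cor:truncation}, applied to $\cE\langle-1\rangle$ and $\cE$.
\end{proof}

\subsection{The equivalences}

Let $\widehat\DR$ be the composite of $\DR$ with derived $t$-completion. It is left adjoint to the restriction of $\RH$ to complete objects. Completion does not change the reduction modulo $t$.

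\begin{thm}\label{thm:equivalence}
The functors $\widehat\DR$ and $\RH$ are mutually inverse equivalences between the complete objects of $D_F(\cD^{\op})$ and the complete unipotent objects of $D(\bB^+)$. Perfect complexes are complete, and they correspond exactly to the finite objects. On them $\widehat\DR=\DR$.
\end{thm}

\begin{proof}
The category $D_F(\cD^{\op})$ is generated under direct sums, shifts and cones by the objects $j_!\sR\langle n\rangle$, with $j\colon V\to X$ toric. The reduction of $\DR(j_!\sR\langle n\rangle)$ modulo $t$ is $j_!\gr_n\OB$. The degree in $W$ defines an exhaustive filtration of $\gr_n\OB|_V$. Its $m$th graded piece is identified with a finite sum of copies of $\gr_{n+m}\bB$ by the operators $\delta^\alpha$ with $|\alpha|=m$. Hence $\widehat\DR(\cM)$ is unipotent for every $\cM$.

Let $\cM$ be complete. By Proposition~\ref{prop:koszul}, the cone of the unit $\cM\to\RH(\widehat\DR\cM)$ is complete and is killed by $\Kos$. It vanishes by Lemma~\ref{lem:nakayama}.

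Let $\cF$ be complete and unipotent, and let $\cG$ be the cone of the counit $\widehat\DR(\RH\cF)\to\cF$. It is complete and unipotent. The unit is an isomorphism on the complete object $\RH(\cF)$, so $\RH(\cG)=0$ by the triangle identity. By Proposition~\ref{prop:koszul}(ii), $R\nu_*\overline\cG(n)=0$ for all $n$. This means that $R\Hom_{\Bbar}(j_!\Bbar(n),\overline\cG)=0$ for all $j$ and $n$. Since $\cG$ is unipotent, we get $R\Hom_{\Bbar}(\overline\cG,\overline\cG)=0$, so $\overline\cG=0$. By completeness $\cG=0$. This proves the equivalence.

Suppose that $\cM$ is perfect. Locally $\cM_n=0$ for $n\ll0$, so $\cM$ is complete. The complex $\DR(\cM)$ is complete because the $F_n\OB$ are. It is finite by Proposition~\ref{prop:koszul}, since $\Kos(\sR)=\cO$.

Conversely, let $\cM$ be complete with $\widehat\DR(\cM)$ finite. Working locally, we may assume that the $\Kos(\cM)_n$ are perfect and vanish for $n$ outside an interval $[a,b]$. By Lemma~\ref{lem:nakayama}, $\cM_n=0$ for $n<a$. Hence $\cM_a=\Kos(\cM)_a$ is a perfect complex of $\cO$-modules. The source of the map
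\[
 \cM_a\otimes_\cO\sR\langle-a\rangle\to\cM
\]
is thus perfect. Its cone $\cM'$ is complete, and $\Kos(\cM')_n$ is zero for $n\leq a$ and equals $\Kos(\cM)_n$ for $n>a$. By induction on the length of the interval, $\cM$ is perfect. The case of the empty interval is Lemma~\ref{lem:nakayama}.
\end{proof}

\begin{cor}\label{cor:image}
The essential images of the solution functors on $D_{F,\perf}(\cD)^{\op}$ and $D_{\perf}(\cD)^{\op}$ are the categories described in Theorem~\ref{intro:image}.
\end{cor}

\begin{proof}
By duality we may consider $\DR$ on perfect complexes of right modules. The filtered case is then Theorem~\ref{thm:equivalence}.

An unfiltered perfect complex comes, on a sufficiently small toric $V$, from a bounded complex of finitely generated projective $\cD(V)$-modules. Choose good filtrations on its terms, and shift them successively so that the differentials are filtered. The ring $\sR(V)$ is noetherian of finite global dimension by~\cite[Lemma~4.4]{W26}; this holds on both sides, since $\xi_i\mapsto-\xi_i$ defines an anti-automorphism. So the resulting Rees complex is perfect. Our complex is thus locally $\cM[1/\hbar]$ with $\cM$ perfect. By~\eqref{eq:invert}, its image has the required form.

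Conversely, let $\cG\in D(\bB)$ have this form. By Theorem~\ref{thm:equivalence} and~\eqref{eq:invert}, we have locally $\cG\cong\DR(\cM[1/\hbar])$ with $\cM$ perfect. By Theorem~\ref{thm:reconstruction}, $\RH(\cG)$ is locally isomorphic to $\cM[1/\hbar]$, and the counit $\DR(\RH\cG)\to\cG$ is locally an isomorphism. So $\RH(\cG)$ is a perfect unfiltered complex with image $\cG$.
\end{proof}

\section{Optimality}\label{sec:optimal}

In this section $X$ is nonempty and $d\geq1$.

\begin{proof}[Proof of Theorem~\ref{intro:optimal}(i)]
The objects $j_!\sR\langle n\rangle[i]$ lie in $D_F^{\lb}(\cD^{\op})$ and detect isomorphisms. So $\DR$ is fully faithful on a full subcategory containing $D_F^{\lb}(\cD^{\op})$ if and only if $\eta_\cM$ is an isomorphism for every $\cM$ in it. Such an $\cM$ lies in $D_F^\sharp(\cD^{\op})$ by Proposition~\ref{prop:koszul}(i).

Now let $j$ be the inclusion of a nonempty toric open, and let $\cM=j_!\cO[\xi_1^{\pm1},\xi_2,\dots,\xi_d]$, with $\hbar$ acting by zero. Then $\Kos(\cM)=0$ and $\gr\cM\neq0$. By Lemma~\ref{lem:nakayama}, $\cM$ does not lie in $D_F^\sharp(\cD^{\op})$.
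\end{proof}

We call a graded complex \emph{torsion} if it vanishes after inverting $\hbar$.

\begin{lem}\label{lem:torsion}
The functor $\DR$ is fully faithful on $D_F^\sharp(\cD^{\op})$ if and only if $\RH\circ\DR$ preserves torsion complexes.
\end{lem}

\begin{proof}
Put $C(\cM)=\cone(\eta_\cM)$. The fibre of $\cM\to\cM[1/\hbar]$ is torsion, and $C(\cM[1/\hbar])=0$ by Theorem~\ref{thm:reconstruction}. So the second condition says that $C(\cM)$ is torsion for every $\cM$.

Assume this, and let $\cM\in D_F^\sharp(\cD^{\op})$. By Proposition~\ref{prop:koszul} and Lemma~\ref{lem:nakayama}, $\gr C(\cM)=0$. Thus $\hbar$ is invertible on the torsion complex $C(\cM)$, and $C(\cM)=0$.

Conversely, assume that $\eta$ is an isomorphism on $D_F^\sharp(\cD^{\op})$, and let $\cM$ be arbitrary. Then $\eta_{\RH\DR\cM}$ is an isomorphism. This map and $\RH\DR(\eta_\cM)$ have a common left inverse, by the triangle identities. Hence $\RH\DR(C(\cM))=0$. By adjunction, the identity of $\DR(C(\cM))$ is zero. By~\eqref{eq:invert} and Theorem~\ref{thm:reconstruction}, we get $C(\cM)[1/\hbar]=0$.
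\end{proof}

For a complex $G$ of graded $k[\hbar]$-modules, define a graded complex $\Phi(G)$ by
\[
 \Phi(G)_n=R\varprojlim_{f\in\mathfrak F}\bigoplus_{\alpha\in\bN^d}G_{n+f(|\alpha|)-|\alpha|}.
\]
The functor $\Phi$ is left $t$-exact. Let $V$ be toric and $\cE$ bounded below. Theorem~\ref{thm:formula}, applied to the twists of $\cE$, gives
\begin{equation}\label{eq:Phi}
 R\Gamma\bigl(V_{\et},\RH\DR(\cE\otimes_{\sO}\sR)\bigr)\cong\Phi\bigl(R\Gamma(V_{\et},\cE)\bigr).
\end{equation}

\begin{lem}\label{lem:Phi}
Let $Z$ be a graded $k$-vector space and $G=Z\otimes_kk[\hbar^{\pm1}]/k[\hbar]$. Put $H_{a,m}=\bigoplus_{|\alpha|=m}Z_{a-m}$. For $n\in\bZ$, consider the inverse system
\[
 \bfA_n=\Bigl(\bigoplus_{a>n}\ \bigoplus_{m<g(a)}H_{a,m}\Bigr)_{g\colon\bZ_{>n}\to\bN}.
\]
Then $H^i\Phi(G)_n=\varprojlim^i\bfA_n$. The module $H^0\Phi(G)$ is torsion, and $\hbar$ is bijective on $H^i\Phi(G)$ for $i\geq1$.
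\end{lem}

\begin{proof}
We have $G_n=\bigoplus_{b>n}Z_b$, and $\hbar$ acts by projection. Substituting $a=b+|\alpha|$ gives
\[
 \bigoplus_\alpha G_{n+f(|\alpha|)-|\alpha|}=\bigoplus_{a>n}\ \bigoplus_{m\,:\,f(m)<a-n}H_{a,m}.
\]
For each $a>n$, the set $\{m:f(m)<a-n\}$ is a finite initial segment of $\bN$. Given any $g$, these segments contain the segments $\{m<g(a)\}$ for all $a$, provided that $f$ grows slowly enough. So our system is pro-isomorphic to $\bfA_n$, and $\hbar$ becomes the projection $\bfA_n\to\bfA_{n+1}$. This proves the first assertion.

The projection is split. Its kernel is pro-isomorphic to a countable tower of surjections, which has no higher derived limits. So $\hbar$ is bijective on $\varprojlim^i$ for $i\geq1$. Finally, an element of $\varprojlim\bfA_n$ is a family $(h_{a,m})$ with finite support in $\{m<g(a)\}$ for every $g$. Such a family involves only finitely many $a$. Hence $\varprojlim\bfA_n=\bigoplus_{a>n}\prod_mH_{a,m}$, and each element is killed by a power of $\hbar$.
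\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:optimal}(ii)]
Assume first that $\DR$ is fully faithful on $D_F^\sharp(\cD^{\op})$, and let $H$ be a $\bQ$-vector space. Define $G$ as in Lemma~\ref{lem:Phi} with $Z_b=k\otimes_\bQ H$ for all $b$, and put $\cE=\cO\otimes_kG$. By Lemma~\ref{lem:torsion}, the complex $\RH\DR(\cE\otimes_{\sO}\sR)$ is torsion. It is bounded below, so its cohomology on a nonempty toric $V$ is torsion too. By~\eqref{eq:Phi}, $\Phi(\cO(V)\otimes_kG)$ is torsion. Lemma~\ref{lem:Phi} for $\cO(V)\otimes_kZ$ then shows that $\varprojlim^i\bfA_{-1}=0$ for $i\geq1$. Since $d\geq1$, the space $H$ is a direct summand of every $H_{a,m}$. So $\bfA[H]$ is a direct summand of $\bfA_{-1}$, and its higher derived limits vanish.

Conversely, assume that $\varprojlim^i\bfA[H]=0$ for all $i\geq1$ and all $\bQ$-vector spaces $H$. Each system $\bfA_n$ is a direct summand of some $\bfA[H]$. So for $G$ as in Lemma~\ref{lem:Phi}, $\Phi(G)$ is a torsion module in cohomological degree zero. Every graded torsion $k[\hbar]$-module has a two-term right resolution by such modules, obtained by tensoring a two-term free resolution with $k[\hbar^{\pm1}]/k[\hbar]$. Hence $\Phi$ sends torsion modules to torsion complexes in degrees $0$ and $1$. Being left $t$-exact, it preserves bounded below torsion complexes.

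Now let $\cE\in D_F(\cO)$ be torsion and let $V$ be toric. By~\eqref{eq:Phi} and Corollary~\ref{cor:truncation},
\[
 R\Gamma\bigl(V_{\et},\RH\DR(\cE\otimes_{\sO}\sR)\bigr)\cong R\varprojlim_m\Phi\bigl(R\Gamma(V_{\et},\tau_{\geq-m}\cE)\bigr).
\]
The terms of this tower are torsion. By~\eqref{eq:cd}, the fibre of its $m$th transition map lies in degrees $\leq d+1-m$. Each cohomology module of the limit is thus attained at a finite stage, and is torsion. So $\RH\DR(\cE\otimes_{\sO}\sR)$ is torsion. By Lemma~\ref{lem:spencer}, $\RH\circ\DR$ preserves all torsion complexes, and Lemma~\ref{lem:torsion} applies.

It remains to quote the set theory. Under the continuum hypothesis, $\varprojlim^1\bfA[\bZ]\neq0$ by~\cite{MP}. This group injects into $\varprojlim^1\bfA[\bQ]$, because the functor $H\mapsto\varprojlim\bfA[H]=\bigoplus_\bN\prod_\bN H$ is exact. On the other hand, after adjoining $\beth_\omega$ Cohen reals, $\varprojlim^i\bfA[H]=0$ for all $i\geq1$ and all abelian groups $H$. This is due to Bergfalk--Hru\v s\'ak--Lambie-Hanson~\cite{BHLH} for $H=\bZ$ and to Bannister~\cite{Ban} in general; see~\cite[\S1]{CLH} for this formulation.
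\end{proof}

\end{document}
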